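# Chaotic maps: A sharp inequality for time reversibility *versus* Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis and Borges observed numerically that an orbit of the logistic map $x_{t+1}=1-ax_t^2$ can stay close to its own time reversal at the Feigenbaum point, and that this property fades as the Lyapunov exponent $\lambda$ grows. We prove a quantitative law for this effect. For every $a$ and almost every initial condition, the mean square of the antisymmetric part of the series is asymptotically at least an absolute constant times $\lambda$. The inequality also has a finite-time form. Its linear order is optimal, and is attained by strongly chaotic maps that are more reversible than the Feigenbaum map. Up to a logarithm, the same law holds in any dimension for all real-analytic maps whose points of period one and two are hyperbolic.

---

Can the direction of time be read from a single trajectory? For a frictionless pendulum it cannot, since the motion played backwards is again a possible motion. Dissipative systems have no such symmetry. Nevertheless, some of their time series look almost the same in both directions, and one would like to know which features of the dynamics allow this.

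The standard testing ground is the logistic map
$$
x_{t+1}=f(x_t)=1-ax_t^2\qquad (0\le a\le 2,\ -1\le x_t\le 1). \tag{1}
$$
Its sensitivity to the initial conditions up to time $T$ is measured by $\lambda_T=T^{-1}\ln|(f^T)'(x_0)|$. For almost every $x_0$, the upper limit of $\lambda_T$ is a constant $\lambda=\lambda(a)$ [2]. It is negative for stable cycles, zero at the Feigenbaum point $a_c=1.40115\dots$, and positive for strong chaos, which requires $a>a_c$. When $\lambda>0$, almost every orbit has $\lambda_T\to\lambda$ and is distributed according to one absolutely continuous invariant measure [2,3].

Tsallis and Borges [1] compared a series $x_0,\dots,x_T$ with its reversal through the antisymmetric part and its variance,
$$
A_t=\frac{x_t-x_{T-t}}2,\qquad \sigma_A^2=\frac1{T+1}\sum_{t=0}^T|A_t|^2 . \tag{2}
$$
They found numerically that $\sigma_A$ is small at $a_c$ for suitable $T$, and large at the Ulam point $a=2$. They concluded that quasi-reversibility is possible for $\lambda\le0$ and is essentially lost for $\lambda>0$, and they asked how far this extends to other systems of low or high dimension. Here we prove the inequality that connects $\sigma_A$ with $\lambda$, show that its order is optimal, and extend it to arbitrary dimension.

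Let us first recall what is known. The usual tests of irreversibility compare the statistics of the forward and backward series (see [4] and references therein), whereas Eq. (2) compares them point by point. The closest rigorous result that we know of is due to Burguet [5]. For a $C^\infty$ map of a compact manifold, almost every orbit has a limiting distribution whose entropy is at least its Lyapunov exponent. Together with Lemma 1 below, this shows that $\sigma_A\to0$ forces $\lambda\le0$. It gives no rate, and it does not exclude specially chosen lengths $T$, on which the observations of [1] depend. In the opposite direction, typical logistic orbits can spend nearly all their time near a repelling fixed point [6,7], so no fixed lower bound on $\sigma_A$ holds throughout $a>a_c$.

Our starting point is that a nearly reversible orbit of any map has nearly period two.

**Lemma 1.** *If $f$ has Lipschitz constant $L$ on a subset of $\mathbb R^d$ containing the orbit, then*
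$$
\sum_{t=0}^{T-2}|x_{t+2}-x_t|^2\le 4(L+1)^2(T+1)\,\sigma_A^2 . \tag{3}
$$

*Proof.* We have $x_{t+2}-x_t=f(x_{t+1})-f(x_{T-t-1})-2A_t$. Hence $|x_{t+2}-x_t|\le 2L|A_{t+1}|+2|A_t|$, and Minkowski's inequality gives (3). ∎

For the logistic map we take $L=4$. Our main result is the following.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $a\in[4/3,2]$ and all $T\ge1$,*
$$
\int_{-1}^{1}\exp\Big[\frac T2\big(\lambda_T-C\sigma_A^2\big)\Big]\,dx_0\le C . \tag{4}
$$
*In particular, the initial conditions with $\lambda_T>C\sigma_A^2+u$ have measure at most $Ce^{-uT/2}$. For every $a\in[0,2]$ and almost every $x_0$,*
$$
\liminf_{T\to\infty}\sigma_A^2\ \ge\ \lambda/C . \tag{5}
$$

A bound on the entropy of general invariant measures cannot give (5). At $a=2$, the Bernoulli measure that gives probability $\varepsilon$ to $x>0$ has $\sigma_A^2=O(\varepsilon)$, but entropy of order $\varepsilon\ln(1/\varepsilon)$. We avoid this logarithm by using a norm that scales in the same way as the square root of the derivative. It is a dual counterpart of the atomic decompositions used for transfer operators by Arbieto and Smania [8].

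*Proof.* Put $X=[-1,1]$. All constants below are independent of $a\in[4/3,2]$.

(i) *The norm.* For measurable $g\ge0$ on $\mathbb R$, consider the Morrey norm
$$
\|g\|=\sup_I\,|I|^{-1/2}\int_I g ,
$$
where $I$ runs over bounded intervals. If $0<m\le|\phi'|\le\Delta m$ on an interval $J$, a change of variables gives
$$
\int_J|\phi'|^{1/2}\,g\circ\phi\ \le\ m^{-1/2}\|g\|\,|\phi(J)|^{1/2}\ \le\ \Delta^{1/2}\|g\|\,|J|^{1/2}. \tag{6}
$$

Call a sequence of intervals $J_1,J_2,\dots$ a *ladder* if they lie on one side of a point, and $J_k$ covers the distances between $\rho_{k+1}$ and $\rho_k$ from that point, with $0<\rho_{k+1}\le\frac23\rho_k$. For every ladder and every interval $I$,
$$
\sum_k|I\cap J_k|^{1/2}\le 10\,|I|^{1/2}. \tag{7}
$$
Indeed, the first two rungs met by $I$ contribute at most $2|I|^{1/2}$. If $I$ meets a third, it contains the second, say $J_k$, so $\rho_k\le3|I|$. The later rungs then contribute at most $(3|I|)^{1/2}\sum_{j\ge1}(2/3)^{j/2}<8|I|^{1/2}$.

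(ii) *One iteration.* The set $X\setminus\{0\}$ consists of two dyadic ladders, and $|f'|$ varies by a factor 2 on each rung. By (6) and (7), the operator $g\mapsto\mathbf 1_X|f'|^{1/2}g\circ f$ multiplies the norm by at most $20\sqrt2<30$. For $F=f^4$ we obtain
$$
\big\|\mathbf 1_X|F'|^{1/2}\,g\circ F\big\|\le 30^4\|g\| . \tag{8}
$$

(iii) *Sojourns near periodic points.* The equation $f^2(q)=q$ has four simple real roots, which depend continuously on $a$. Two are fixed points, with multipliers $1\pm\sqrt{1+4a}$. The other two form a cycle with multiplier $4(1-a)$. Hence $F'(q)\ge16/9$ at each root.

By compactness there are $\delta,c>0$ with the following properties. On $V_q=[q-\delta,q+\delta]$ we have $F'\ge3/2$. The image $F(V_q)$ meets no other $V_{q'}$. Finally, $|f^2(x)-x|^2\ge c$ on $X\setminus V$, where $V=\bigcup_qV_q$.

Fix $q$, and let $W_k$ be the set of $x$ with $x,F(x),\dots,F^{k-1}(x)\in V_q$. Then $W_1=V_q$, and $W_{k+1}$ is the image of $W_k$ under the increasing inverse of $F|_{V_q}$. This inverse fixes $q$ and contracts by at least $2/3$. The sets $W_k\setminus W_{k+1}$ therefore form two ladders, one on each side of $q$.

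Since $F''/F'$ is bounded on $V_q$ and $\sum_k|W_k|\le6\delta$, the derivative of $F^k$ varies on $W_k$ by at most a factor $\Delta$ independent of $k$. Also, $F^k$ sends $W_k\setminus W_{k+1}$ outside $V$.

(iv) *Induction.* Let $N_n(x)$ be the number of $j\in\{0,\dots,n-1\}$ with $F^j(x)\notin V$. For a constant $K>0$ to be chosen, put
$$
g_n=\mathbf 1_X\,|(F^n)'|^{1/2}e^{-KN_n},\qquad h_n=\mathbf 1_{\mathbb R\setminus V}\,g_n .
$$
Note that $\|g_0\|=\sqrt2$. By (8), for $n\ge1$,
$$
\|h_n\|\le 30^4e^{-K}\|g_{n-1}\| . \tag{9}
$$
On $W_k\setminus W_{k+1}$ with $1\le k<n$ we have $g_n\le|(F^k)'|^{1/2}h_{n-k}\circ F^k$. On $W_n$ we have $g_n\le|(F^n)'|^{1/2}g_0\circ F^n$. These sets partition $V_q$, so (6) and (7) give
$$
\|\mathbf 1_{V_q}g_n\|\le\Delta^{1/2}\Big(\sqrt2+20\max_{1\le k<n}\|h_k\|\Big).
$$
Adding $h_n$ and the contributions of the four roots, we get
$$
\|g_n\|\le C_1\Big(1+\max_{1\le k\le n}\|h_k\|\Big),\qquad C_1=80\Delta^{1/2}+1 . \tag{10}
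$$
Choose $K$ with $2C_1\,30^4e^{-K}\le1$. Then (9) and (10) give $\|g_n\|\le2C_1$ for all $n$, by induction.

(v) *Conclusion.* Let $n=\lfloor T/4\rfloor$. Then $e^{T\lambda_T/2}\le8|(F^n)'|^{1/2}$, and Lemma 1 gives $N_n\le200\,T\sigma_A^2/c$. For $C\ge400K/c$, the integrand in (4) is thus at most $8g_n$, whose integral is at most $16\sqrt2\,C_1$. This proves (4).

Markov's inequality gives the bound $Ce^{-uT/2}$. Taking $u=4(\ln T)/T$ and applying the Borel–Cantelli lemma, we obtain (5) whenever $\lambda>0$, which requires $a>a_c>4/3$. For $\lambda\le0$, (5) is trivial. ∎

The same proof, with a constant depending on the map, covers every $C^2$ interval map whose critical points have finite order and whose points of period one and two are hyperbolic. One places dyadic ladders at each critical point, and notes that $g_n\le1$ near an attracting $q$.

Let us now show that the right-hand side of (5) cannot be replaced by any function of $\lambda$ that vanishes more slowly. We use the endpoints of the periodic windows that accumulate at the Ulam point.

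**Theorem 2.** *There are parameters $a_p\to2$ with $\lambda(a_p)\sim(\ln2)/p$ as $p\to\infty$, and an absolute constant $C'$, such that for almost every $x_0$*
$$
\limsup_{T\to\infty}\sigma_A^2\le C'\lambda(a_p). \tag{11}
$$

*Proof.* Let $a\in[1.9,2]$, and let $-\beta$ be the negative fixed point of $f$. We have $\beta=1$ for $a=2$, and $1<\beta<1.04$ otherwise. The inverse branch $\varphi(y)=-\sqrt{(1-y)/a}$ maps $[-\beta,\frac12]$ into itself and fixes $-\beta$. On this interval $0<\varphi'\le2/3$ and $|\varphi''/\varphi'|\le1$. Consequently $|(\ln(\varphi^k)')'|\le3$ for all $k$.

Put $G=-\varphi^{p-1}$, so that $f^{p-1}\circ G$ is the identity. For large $p$, the right-hand side of
$$
\ell=\frac1a\int_{-1}^1|G'(\ell v)|\,dv
$$
is a contraction of $[0,\frac12]$ as a function of $\ell$. The solution $\ell>0$ is continuous in $a$, is $O((2/3)^p)$, and satisfies $G(-\ell)-G(\ell)=a\ell^2$.

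Now $G(-\ell)=\beta+O((2/3)^p)$ exceeds 1 at $a=1.9$, while $G(-\ell)<\beta=1$ at $a=2$. Hence $G(-\ell)=1$ for some $a=a_p$. At this parameter $\beta-1=O((2/3)^p)$, so $a_p\to2$. With $J=[-\ell,\ell]$ we have $f(J)=G(J)$, and therefore
$$
f^k(J)=\varphi^{p-k}(J)\qquad(2\le k\le p). \tag{12}
$$
In particular, $f^p(J)=J$.

For $x=\ell u\in J$, write $f^p(x)=\ell v$. Then $u^2=\kappa(v)$, where $\kappa(v)=[1-G(\ell v)]/(a\ell^2)$. This function increases from 0 to 1 on $[-1,1]$, and the distortion bound gives $\kappa'=\frac12(1+O(\ell))$. Integrating from the two endpoints, we find
$$
1-v^2=4u^2(1-u^2)(1+O(\ell)),\qquad
\Big|\frac{dv}{du}\Big|=2\sqrt{\frac{1-v^2}{1-u^2}}\;(1+O(\ell)).
$$
Exclude the countably many points whose orbit $u_n$ under the return map hits $0$ or $\pm1$. The first relation shows that $1-u_n^2$ at least doubles whenever it is below $1/4$, so it is at least $1/4$ infinitely often. The second relation telescopes to
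$$
\ln|(f^{np})'(x)|=n\,(\ln2+O(\ell))+\frac12\ln\frac{1-u_n^2}{1-u_0^2}.
$$
Since $J$ has positive measure, $\lambda(a_p)=(\ln2+O(\ell))/p>0$.

Almost every orbit in $[-1,1]$ thus has the same distribution $\mu$ as a typical orbit in $J$. By (12), the interval $f^k(J)$ lies within $2(2/3)^{p-k}$ of $-\beta$ for $2\le k\le p$. Hence $\int(x+\beta)^2d\mu=O(1/p)$. Finally,
$$
\sigma_A^2\le\frac1{T+1}\sum_{t=0}^T(x_t+\beta)^2\longrightarrow\int(x+\beta)^2\,d\mu ,
$$
which proves (11). ∎

These results also show that the sign of $\lambda$ does not determine the size of $\sigma_A$. At $a_c$, almost every orbit converges to a Cantor set $\Lambda$ without periodic points [3]. Lemma 1 then gives
$$
\liminf_{T\to\infty}\sigma_A\ge\frac1{10}\min_{x\in\Lambda}|f^2(x)-x|>0 .
$$
For large $p$, the strongly chaotic map $a_p$ is therefore more reversible at *every* large length $T$ than the Feigenbaum map is at its *best* large lengths.

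Nor does (5) have a converse. At $a=1.7548\dots$, the cycle $\{0,1,1-a\}$ is superstable. Every reflection of time exchanges two of its three points, so $\liminf\sigma_A^2\ge(a-1)^2/6>0.09$.

We turn next to arbitrary dimension $d$. We keep definition (2), and put $\lambda_T=T^{-1}\ln\|Df^T(x_0)\|$.

**Theorem 3.** *Let $X\subset\mathbb R^d$ be compact, and let $f$ be real-analytic near $X$, with $f(X)\subset X$. Suppose that $Df^2(q)$ has no eigenvalue of modulus one whenever $f^2(q)=q\in X$. Then there is a constant $C$ such that, for all $T\ge1$ and $0<s\le\frac12$,*
$$
\int_{\{x_0\in X:\ \sigma_A^2\le s\}}e^{T\lambda_T}\,dx_0\le s^{-C(sT+1)} . \tag{13}
$$
*Moreover, for almost every $x_0\in X$ and all large $T$,*
$$
\lambda_T\le C\,\sigma_A^2\ln\big(2+\sigma_A^{-2}\big)+C\,\frac{\ln T}{T}. \tag{14}
$$
*The same $C$ serves for all analytic self-maps of $X$ that are close enough to $f$ on a fixed complex neighbourhood of $X$. It is therefore uniform over compact families that satisfy the hypothesis.*

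Subject to the eigenvalue condition, this includes Hénon maps on a trapping region and finite lattices of coupled logistic maps. It also includes analytic maps of compact manifolds: embed the manifold in $\mathbb R^d$ and compose with the normal projection from a tubular neighbourhood, which adds only zero eigenvalues.

Theorem 2 shows that, for compact families, (14) is optimal except possibly for the logarithm. Some regularity is needed for any bound of this kind. For each finite $r$, Burguet [5] constructed a $C^r$ interval map with a positive-measure set of orbits that have a positive exponent and are distributed as a point mass. These orbits have $\sigma_A\to0$.

The proof follows Yomdin's method of reparametrizing curves [9]. The idea of adapting the order of smoothness $r$ to the problem is taken from work on analytic maps [10,11]. The additional point here is that $r$ consecutive iterations near a hyperbolic point cost only a power of $r$.

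We use the following theorem of Binyamini and Novikov [11, Theorem 1]. Let $Z\subset[0,1]^n$ be a semialgebraic set of dimension one, defined by polynomials whose degrees add up to $D$. Then $Z$ is covered by the images of at most $\mathrm{poly}_n(D)\,r$ maps $(0,1)\to Z$ whose derivatives of each order $j\le r$ are bounded by $j!$.

*Proof.* Put $F=f^2$ and fix an integer $r\ge2$. All constants are independent of $r$. We ignore finite sets of parameter values.

Call a $C^r$ curve $\gamma:(0,1)\to\mathbb R^d$ *tame* if $|\gamma^{(j)}|\le j!$ for $1\le j\le r$. To *cut* a curve into $K$ pieces means to divide $(0,1)$ into $K$ equal intervals and rescale each to $(0,1)$. This divides the $j$th derivative by $K^j$.

Let $\mathcal J_t\gamma(\zeta)=\sum_{j\le r}\gamma^{(j)}(t)\zeta^j/j!$ be the Taylor polynomial at $t$, regarded as a function on the complex unit disc. Suppose that at every point a curve agrees to order $r$ with a holomorphic map of that disc, and that these maps are bounded by a constant. By Cauchy's estimates, a bounded number of cuts then makes the curve tame.

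(i) *An ordinary step.* Given a tame $\gamma$, cut it into $K$ pieces and discard those that miss $X$. On each remaining piece, $\mathcal J_t\gamma$ takes values within $3/K$ of $X$. For a large constant $K$, the maps $F\circ\mathcal J_t\gamma$ are holomorphic and uniformly bounded. Hence $\gamma^{-1}(X)$ is covered by the images of a bounded number of maps $\theta:(0,1)\to(0,1)$ for which $F\circ\gamma\circ\theta$ is tame.

(ii) *Coordinates for a passage.* The fixed points of $F$ in $X$ are hyperbolic, hence finite in number. Move one of them, $q$, to the origin, and split $z=(z^{\rm s},z^{\rm u})$ into stable and unstable components. Then
$$
F(z)=(Pz^{\rm s},Qz^{\rm u})+R(z),\qquad R(0)=0,
$$
with $\|P\|,\|Q^{-1}\|\le\vartheta<1$ in suitable Euclidean norms. Let $B(\rho)$ be the complex ball $\max(|z^{\rm s}|,|z^{\rm u}|)\le\rho$. Choose $\rho$ so small that $F$ is holomorphic near $B(2\rho)$, and the Lipschitz constant of $R$ there is less than $1-\vartheta$.

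For $w\in B(\rho)$ and $n\ge1$, consider Shilnikov's boundary value problem [12]:
$$
z_0^{\rm s}=w^{\rm s},\quad z_{j+1}^{\rm s}=Pz_j^{\rm s}+R^{\rm s}(z_j),\qquad
z_n^{\rm u}=w^{\rm u},\quad z_j^{\rm u}=Q^{-1}\big(z_{j+1}^{\rm u}-R^{\rm u}(z_j)\big).
$$
The right-hand sides define a contraction of $B(\rho)^{n+1}$ in the maximum norm. So there is a unique orbit segment $z_j=\Phi_j(w)\in B(\rho)$, $0\le j\le n$, with these boundary values. The maps $\Phi_j$ are holomorphic, and real for real $w$.

Let $V_q$ be the set of real points of $B(\rho/4)$, and let $V=\bigcup_qV_q$. Decreasing $\rho$, we may assume that $F(V_q)$ meets no other $V_{q'}$.

(iii) *A passage.* Let $\gamma$ be tame and $1\le n\le r$. We claim that the set
$$
E=\{t:\ F^j(\gamma(t))\in V_q\ \text{ for }0\le j\le n\}
$$
is covered by the images of $r^{O(1)}$ maps $\theta:(0,1)\to(0,1)$ for which $F^n\circ\gamma\circ\theta$ is tame.

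Put $\varepsilon=e^{-br}$, where $b$ is a large constant. Cut $\gamma$ into $K=\lceil2e^b\rceil$ pieces, and let $\gamma$ now denote one of them. Write $\gamma=\tilde\gamma+\omega$, where $\tilde\gamma$ is the Taylor polynomial of degree $r-1$ at $t=\frac12$. Taylor's formula gives
$$
|\omega^{(j)}|/j!\le\binom rjK^{-r}\le\varepsilon\qquad(0\le j\le r).
$$
Since $\Phi_0$ is holomorphic and bounded on $B(\rho)$, it has a Taylor polynomial $\tilde\Phi$ of degree $O(r)$ with $|\tilde\Phi-\Phi_0|\le\varepsilon$ on $B(\rho/2)$. Consider the semialgebraic set
$$
\big\{(t,w,v):\ 0<t<1,\ w\in V_q,\ v\in\mathbb R^d,\ |v|\le2,\ \ \tilde\gamma(t)=\tilde\Phi(w)+\varepsilon v\big\}.
$$
Its fibres over $t$ are compact. They are nonempty for $t\in E$, because then $\gamma(t)=\Phi_0(w)$ for some $w\in V_q$.

Keep only the lexicographically smallest point of each nonempty fibre. The resulting set has dimension at most one. Since the number of variables is fixed, quantifier elimination describes it by $r^{O(1)}$ polynomials of degree $r^{O(1)}$ [13]. By the theorem of Binyamini and Novikov, it is covered by $r^{O(1)}$ curves $\tau\mapsto(\theta(\tau),w(\tau),v(\tau))$ with derivatives $O(j!)$ for $j\le r$.

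After a bounded number of further cuts, we may assume that on the unit disc
$$
|\mathcal J_\tau\theta-\theta(\tau)|\le\tfrac12,\qquad \mathcal J_\tau w\in B(\rho/2),\qquad |\mathcal J_\tau v|\le3 .
$$
Along each of these curves,
$$
\gamma\circ\theta=\Phi_0\circ w+H,\qquad H=\omega\circ\theta+\varepsilon v+(\tilde\Phi-\Phi_0)\circ w .
$$
Replace $\omega,\theta,v,w$ by their Taylor polynomials in the three terms of $H$. This leaves the derivatives up to order $r$ unchanged, and gives holomorphic maps of the disc bounded by $2\varepsilon$, $3\varepsilon$ and $\varepsilon$, respectively. By Cauchy's estimates, $|\mathcal J_\tau H|\le6(r+1)\varepsilon$ on the disc.

The holomorphic map $\Gamma=\Phi_0\circ\mathcal J_\tau w+\mathcal J_\tau H$ agrees with $\gamma\circ\theta$ to order $r$ at $\tau$. Let $L_1\ge1$ be a Lipschitz constant of $F$ on $B(2\rho)$. By induction on $j\le n$,
$$
\big|F^j\circ\Gamma-\Phi_j\circ\mathcal J_\tau w\big|=O(r\varepsilon L_1^{\,j}).
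$$
If $b$ is large enough, independently of $r$, this error is less than $\rho$ for all $j\le r$. All the iterates then stay in $B(2\rho)$, as the induction requires. Thus $F^n\circ\Gamma$ is holomorphic and bounded on the disc, and a bounded number of cuts makes $F^n\circ\gamma\circ\theta$ tame. This proves the claim.

(iv) *Counting.* Take $r=\lceil1/s\rceil$ and $N=\lfloor T/2\rfloor$. Suppose that $\sigma_A^2\le s$. Since $|F(x)-x|$ is bounded below on $X\setminus V$, Lemma 1 shows that only $k=O(sT+1)$ of the points $x_0,F(x_0),\dots,F^N(x_0)$ lie outside $V$.

At most $2k$ steps begin or end outside $V$, and we treat them as ordinary steps. The remaining steps form at most $k+1$ runs, each inside a single $V_q$. These runs split into at most $k+1+N/r$ passages of length at most $r$. The whole orbit thus consists of $O(sT+1)$ moves.

Each move is of one of $O(r)$ kinds, and each kind multiplies the number of curves by at most $r^{O(1)}$. Hence, on any unit segment $\gamma$, the parameters $t$ with $\gamma(t)\in X$ and $\sigma_A^2\le s$ are covered by the images of $r^{O(sT+1)}$ maps $\Theta$ for which $F^N\circ\gamma\circ\Theta$ is tame. For each of them,
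$$
\int_{\Theta((0,1))}|(F^N\circ\gamma)'|\,dt\le\int_0^1|(F^N\circ\gamma\circ\Theta)'|\,d\tau\le1 .
$$
Apply this to segments parallel to the coordinate axes. Since $\|Df^T\|=O(\sum_i|\partial_iF^N|)$ and $r\le s^{-2}$, Fubini's theorem gives (13).

By (13), the set where $\sigma_A^2\le s$ and $T\lambda_T>C(sT+1)\ln(1/s)+3\ln T$ has measure at most $T^{-3}$. Sum over $s=j/T$ with $1\le j\le T/2$, and apply the Borel–Cantelli lemma. If $\sigma_A^2\le\frac14$, the smallest such $s\ge\sigma_A^2$ gives (14), with a larger $C$. If $\sigma_A^2>\frac14$, then (14) follows from the boundedness of $Df$.

Finally, hyperbolic fixed points persist under small perturbations. If each $q$ is replaced by its continuation, all the constants above remain valid for nearby maps. ∎

To conclude, the relation between time reversibility and sensitivity to the initial conditions is a one-sided inequality. For the logistic map, strong chaos forces $\sigma_A$ to be at least of order $\sqrt\lambda$, however the length of the series is chosen, and this order is attained. The sign of the exponent alone says little, since stable cycles can be far from reversible and chaotic orbits can be arbitrarily close to it. For analytic maps in any dimension with hyperbolic points of period one and two, a small $\sigma_A$ bounds the largest Lyapunov exponent in the same way, up to a logarithm. We have not determined the best constant in (5), nor whether the logarithm in (14) is needed when $d\ge2$. Maps with elliptic points of period one or two also remain to be treated.

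---

[1] C. Tsallis and E. P. Borges, *Nonlinear dynamical systems: Time reversibility versus sensitivity to the initial conditions*, arXiv:2306.13608.

[2] G. Keller, *Exponents, attractors and Hopf decompositions for interval maps*, Ergodic Theory Dynam. Systems **10**, 717 (1990).

[3] A. M. Blokh and M. Yu. Lyubich, *Measurable dynamics of S-unimodal maps of the interval*, Ann. Sci. École Norm. Sup. **24**, 545 (1991).

[4] L. Arola-Fernández and L. Lacasa, *Irreversibility of symbolic time series: a cautionary tale*, arXiv:2303.11868.

[5] D. Burguet, *Entropy of physical measures for $C^\infty$ dynamical systems*, Commun. Math. Phys. **375**, 1201 (2020); arXiv:1812.04308.

[6] F. Hofbauer and G. Keller, *Quadratic maps without asymptotic measure*, Commun. Math. Phys. **127**, 319 (1990).

[7] H. Thunberg, *Unfolding of chaotic unimodal maps and the parameter dependence of natural measures*, Nonlinearity **14**, 323 (2001).

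[8] A. Arbieto and D. Smania, *Transfer operators and atomic decomposition*, arXiv:1903.06943.

[9] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. **57**, 285 (1987).

[10] D. Burguet, G. Liao and J. Yang, *Asymptotic h-expansiveness rate of $C^\infty$ maps*, Proc. London Math. Soc. **111**, 381 (2015).

[11] G. Binyamini and D. Novikov, *Complex cellular structures*, Ann. of Math. **190**, 145 (2019); arXiv:1802.07577.

[12] L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb. **3**, 353 (1967).

[13] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006), Chap. 14.
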